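\documentclass[10pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}\newcommand{\QQ}{\mathbb{Q}}\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}\newcommand{\FF}{\mathbb{F}}\newcommand{\PP}{\mathbb{P}}
\newcommand{\Zh}{\widehat{\mathbb{Z}}}\newcommand{\nr}{\mathrm{nr}}
\newcommand{\ab}{\mathrm{ab}}\newcommand{\et}{\mathrm{\acute{e}t}}
\DeclareMathOperator{\Br}{Br}\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Quad}{Quad}\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
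\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title{Klein bottles and the unramified Brauer group over real fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the unramified Brauer group of a homogeneous space of a simply connected semisimple group, with finite stabilizer, over every field of characteristic zero. This settles the case of essentially real fields, the one left open by Lucchini Arteche's generalization of Bogomolov's formula. For a faithful real representation $W$ of a finite group $G$, the answer is topological: $\Br_{\nr}(\RR(W)^G)/\Br(\RR)$ is dual to the quotient of $H_2(G;\FF_2)$ by the classes of tori and Klein bottles, which is the unoriented Bogomolov multiplier of Cruz--Ortega--Segovia. Either this group or its complex counterpart can vanish without the other. As an application, we prove that it is the complete obstruction to realizing a $G$-covering of a closed surface as the real locus of a Galois covering of real algebraic surfaces.
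\end{abstract}

\paragraph{Mathematics Subject Classification 2020.} 14F22, 14E08, 14M17, 14P25, 20J06.

\tableofcontents

\section{Introduction}

\subsection{Motivation from algebraic geometry: Noether's problem over a non-closed field}

Let $W$ be a faithful representation of a finite group $G$ over a field $k$. Noether's problem asks whether $k(W)^G$ is rational, or at least stably rational, over $k$. If it is, then its {\bf unramified Brauer group} reduces to $\Br(k)$. Saltman used this to give the first counterexamples over $\CC$ \cite{Sal}. Bogomolov then computed the obstruction \cite{Bog}:
\[
\Br_{\nr}(\CC(W)^G)\cong B_0(G):=\ker\Big(H^2(G,\QQ/\ZZ)\to\prod_{A}H^2(A,\QQ/\ZZ)\Big),
\]
where $A$ runs over the subgroups generated by two commuting elements. We refer to \cite{CTS} for a survey, and to \cite{KT} for nonlinear actions over algebraically closed fields.

Over a non-closed field, the natural setting is that of homogeneous spaces with finite stabilizer, such as $\SL_n/G$. The {\bf algebraic part} of the unramified Brauer group, formed by the classes that die over $\overline{k}$, was computed by Demarche \cite{Dem} and Lucchini Arteche \cite{LA14}. Colliot-Th\'el\`ene studied constant groups in \cite{CT}; over $\RR$, he bounded the algebraic part in terms of abelian subgroups \cite[Corollaire 2.14]{CT}. Finally, Lucchini Arteche obtained a formula of Bogomolov's type for the whole group \cite{LA19}. It holds over all fields of characteristic zero except the {\bf essentially real} ones, whose absolute Galois group has a Sylow $2$-subgroup of order $2$. As he points out in \cite[\S2.1]{LA19}, his techniques do not apply to these fields, which include $\RR$.

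\subsection{Motivation from algebraic topology: surfaces modulo tori}

The dual of $B_0(G)$ is the quotient of $H_2(G;\ZZ)$ by the classes of maps from the torus to $BG$ \cite{Mor}. In this form it was used by Samperton to produce free actions on oriented surfaces that extend to no $3$-manifold \cite{Sam}. For the unoriented version of that problem, Cruz, Ortega and Segovia introduced the following group \cite{COS}.

\begin{definition}
The {\bf unoriented Bogomolov multiplier} $B_0(G;\FF_2)$ is the quotient of $H_2(G;\FF_2)$ by the classes of maps to $BG$ from the torus and from the Klein bottle.
\end{definition}

They also divide by projective planes, which makes no difference (Remark~\ref{rem:rp2}).

\subsection{Which question do we answer?}

These two lines of work lead to the following.

\begin{question}\label{q}
What is Bogomolov's formula over an essentially real field? In particular, what is $\Br_{\nr}(\RR(W)^G)$?
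\end{question}

The answer comes from the local structure of ramification. An element $h$ of a decomposition group acts on a generator $g$ of inertia through the cyclotomic character. Over $\CC$ this gives $hgh^{-1}=g$, the relation of the torus. Over $\RR$ it may also give $hgh^{-1}=g^{-1}$, the relation of the Klein bottle. We show that every such pair occurs, and we determine the condition that it imposes.

\subsection{Main results}

Let $k$ be a field of characteristic zero with absolute Galois group $\Gamma$. Let $X$ be a homogeneous space of a simply connected semisimple $k$-group, with finite geometric stabilizer $G$. We do not assume that $X$ has a rational point. Its \'etale fundamental group is an extension
\[
1\to G\to\pi\to\Gamma\to1,
\]
and $\Br(X)=H^2(\pi,\mu)$, where $\mu$ is the group of roots of unity in $\overline{k}$. Write $\chi$ for the cyclotomic character. We call $(g,h)\in G\times\pi$ a {\bf tame pair} if $hgh^{-1}=g^{\chi(h)}$.

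\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:A}
A class $\alpha\in\Br(X)$ is unramified if and only if, for every closed subgroup $D\subset\pi$ generated by a tame pair, the restriction $\alpha|_D$ is inflated from the image $\overline{D}$ of $D$ in $\Gamma$. Unless $\overline{D}$ has order $2$, this condition says that $\alpha|_D=0$.
\end{theorem}

Over a real closed field, the criterion becomes a statement about surfaces (Corollary~\ref{cor:twisted}). For constant groups it takes the following form.

\begin{theorem}[Theorem~\ref{thm:real}]\label{thm:B}
Let $W$ be a faithful representation of a finite group $G$ over a real closed field $k$. Then
\[
\Br_{\nr}(k(W)^G)\cong\Br(k)\oplus\Hom(B_0(G;\FF_2),\FF_2).
\]
The second summand is the group of central extensions of $G$ by $\{\pm1\}$ in which every relation $hgh^{-1}=g$, and every relation $hgh^{-1}=g^{-1}$, also holds for the lifts of $g$ and $h$.
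\end{theorem}

In \S\ref{sec:examples} we reduce this formula, for a class of $2$-groups, to linear algebra with quadratic forms. For the Sylow $2$-subgroup of $\mathrm{Sz}(8)$, the second summand is $(\ZZ/2)^3$ although the complex invariant field is stably rational. For a certain group of order $2^{11}$, it vanishes although $B_0(G)\neq0$.

Our last theorem identifies what the second summand measures in real algebraic geometry.

\begin{theorem}[Theorem~\ref{thm:covers}]\label{thm:C}
Let $S\to\Sigma$ be a principal $G$-bundle over a closed surface. The following are equivalent.
\begin{enumerate}
\item There is an \'etale $G$-torsor $U\to Z$ over a smooth real algebraic surface such that $U(\RR)\to Z(\RR)$ is isomorphic to $S\to\Sigma$.
\item The class of $\Sigma\to BG$ vanishes in $B_0(G;\FF_2)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Let us delimit what is new. For fields that are not essentially real, Theorem~\ref{thm:A} is in substance the result of \cite{LA19}. The method of computing residues on decomposition and inertia groups is Bogomolov's. The formula for the algebraic part in Corollary~\ref{cor:alg} is a special case of \cite{LA14}, and we claim no priority for the existence of nonzero algebraic classes over $\RR$. Our contribution is the essentially real case of Theorem~\ref{thm:A}, including transcendental classes, together with Theorems~\ref{thm:B} and~\ref{thm:C}. We do not decide when $\RR(W)^G$ is stably rational.
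\end{remark}

\subsection{Conventions and notation}

\begin{enumerate}
\item All fields have characteristic zero, and varieties are quasiprojective. For an extension $K/k$ we fix an embedding $\overline{k}\subset\overline{K}$, hence a map $\Gamma_K\to\Gamma$ of absolute Galois groups. We write $\overline{h}$ for the image in $\Gamma$ of $h\in\pi$.
\item For a smooth integral $k$-variety $X$, the group $\Br_{\nr}(X)=\Br_{\nr}(k(X))$ consists of the classes in $\Br(k(X))$ whose residues vanish at all discrete valuations trivial on $k$. It is the Brauer group of any smooth compactification of $X$, and it is a stable birational invariant \cite{CTS}.
\item Cohomology of profinite groups is continuous. We fix a topological generator $\tau$ of $\Zh(1)=\varprojlim\mu_n$.
\end{enumerate}

\section{The unramified Brauer group over an arbitrary field}

Throughout this section, $H$ is a simply connected semisimple $k$-group and $X$ is a homogeneous space of $H$ with finite geometric stabilizer $G$.

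\subsection{Brauer classes and sections}

An orbit map $Y=H_{\overline{k}}\to X$ is a universal covering, and we take $\pi=\Aut(Y/X)$. We have $\mathcal{O}(Y)^\times=\overline{k}^\times$, $\Pic(Y)=0$ and $\Br(Y)=0$; for the last fact see \cite{Iv}. The Hochschild--Serre spectral sequence therefore gives
\[
\Br(X)=H^2(\pi,\overline{k}^\times)=H^2(\pi,\mu),
\]
the second equality because $\overline{k}^\times/\mu$ is uniquely divisible.

A {\bf section over $K$} is a continuous homomorphism $\Gamma_K\to\pi$ compatible with the maps to $\Gamma$. A point $x\in X(K)$ determines a section $s_x$ up to conjugation by $G$, and $x^*\alpha=s_x^*\alpha$ in $\Br(K)=H^2(\Gamma_K,\mu)$.

\begin{lemma}\label{lem:points}
If $H^1(K,H)$ is trivial, then every section over $K$ comes from a point of $X(K)$.
\end{lemma}

\begin{proof}
Since $H\times_kY$ is connected, the action of $H$ on $X$ has only one lift to $Y$, namely translation. By uniqueness, this lift commutes with $\pi$. Given a section $s$, let $\Gamma_K$ act on $Y\times_{\overline{k}}\overline{K}$ through $s$ on the first factor and naturally on the second. Galois descent produces an $H_K$-torsor $Y_s$ with a $K$-morphism $Y_s\to X_K$. By hypothesis $Y_s$ has a $K$-point, which is a $\overline{K}$-point of $Y$ on which $\Gamma_K$ acts through $s$. Its image $x\in X(K)$ satisfies $s_x=s$.
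\end{proof}

\subsection{Tame pairs and residues}

\begin{construction}
For $h\in\pi$, let $T_h=\Zh(1)\rtimes\Zh$, where the generator $\varphi$ of $\Zh$ acts by $\chi(h)$. A tame pair $(g,h)$ defines a continuous homomorphism
\[
s_{g,h}:T_h\to\pi,\qquad\tau\mapsto g,\quad\varphi\mapsto h.
\]
Both $\Zh(1)$ and $\Zh$ have cohomological dimension $1$. Hence the Hochschild--Serre edge map is an isomorphism
\begin{equation}\label{eq:edge}
H^2(T_h,\mu)\xrightarrow{\ \sim\ }H^1(\Zh,\Hom(\Zh(1),\mu))=\QQ/\ZZ.
\end{equation}
For $\alpha\in H^2(\pi,\mu)$, we define the {\bf symbol} $\langle\alpha;g,h\rangle\in\QQ/\ZZ$ to be the image of $s_{g,h}^*\alpha$.
\end{construction}

We first show that symbols control all residues.

\begin{lemma}\label{lem:residue}
Suppose that all symbols of $\alpha$ vanish. Let $K/k$ be a field with a discrete valuation trivial on $k$, and let $s$ be a section over $K$. Then $s^*\alpha\in\Br(K)$ has zero residue.
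\end{lemma}

\begin{proof}
After completion we may assume that $K=\kappa((t))$ with $k\subset\kappa$, so that $\Gamma_K=\Zh(1)\rtimes\Gamma_\kappa$. Up to sign, the residue is the edge map
\[
H^2(\Gamma_K,\mu)\to H^1(\Gamma_\kappa,\Hom(\Zh(1),\mu))=\Hom(\Gamma_\kappa,\QQ/\ZZ);
\]
see \cite[\S\S6--7]{Ser}. Let $\gamma\in\Gamma_\kappa$. Inertia acts trivially on $\overline{k}$, so $(s(\tau),s(\gamma))$ is a tame pair. The edge map is natural for the homomorphism $\Zh(1)\rtimes\Zh\to\Gamma_K$ that is the identity on inertia and sends $\varphi$ to $\gamma$. Thus the residue takes the value $\pm\langle\alpha;s(\tau),s(\gamma)\rangle=0$ at $\gamma$.
\end{proof}

Conversely, every tame pair is realized by a point of $X$ over a complete field. In the next proof the residue field has Galois group $\Zh$ even when $\overline{h}$ is an involution.

\begin{lemma}\label{lem:realize}
If $\alpha$ is unramified, then all its symbols vanish.
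\end{lemma}

\begin{proof}
Let $(g,h)$ be a tame pair. Take indeterminates $x_{n,i}$ for $n\geq1$ and $i\in\ZZ/n$, and let $\Omega$ be an algebraic closure of $\overline{k}(x_{n,i})$. Choose an automorphism $\varphi$ of $\Omega$ that acts on $\overline{k}$ by $\overline{h}$ and sends $x_{n,i}$ to $x_{n,i+1}$. Let $\kappa$ be its fixed field, and $\overline{\kappa}$ the algebraic closure of $\kappa$ in $\Omega$.

By Galois theory, $\varphi$ topologically generates $\Gamma_\kappa$. The element $x_{n,0}$ has an orbit of length $n$, so it is algebraic of degree $n$ over $\kappa$. It follows that $\Gamma_\kappa\cong\Zh$. For $K=\kappa((t))$ we obtain $\Gamma_K\cong T_h$, and $s_{g,h}$ becomes a section over $K$.

By a theorem of Bruhat and Tits \cite[Th\'eor\`eme 4.7]{BT}, a simply connected semisimple group has trivial $H^1$ over a complete discretely valued field whose residue field is perfect of cohomological dimension at most $1$. (For $H=\SL_n$, Hilbert's Theorem 90 suffices.) Lemma~\ref{lem:points} thus gives $x\in X(K)$ with $s_x=s_{g,h}$. This point extends to a $\kappa[[t]]$-point of a smooth compactification of $X$. Hence $s_{g,h}^*\alpha$ comes from $\Br(\kappa[[t]])=\Br(\kappa)=0$.
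\end{proof}

\subsection{Restriction to subgroups}

Fix a tame pair $(g,h)$. Let $D$ be the closed subgroup of $\pi$ that it generates, and let $\overline{D}$ be its image in $\Gamma$. By Artin--Schreier theory, every nontrivial element of finite order in $\Gamma$ is an involution, inverts $\mu$, and generates its own centralizer. So the procyclic group $\overline{D}$ is either torsion-free or of order $2$. We treat these cases in turn.

\begin{lemma}\label{lem:nonreal}
If $\overline{D}$ is torsion-free and $\langle\alpha;g,h\rangle=0$, then $\alpha|_D=0$.
\end{lemma}

\begin{proof}
Let $C=D/\langle g\rangle$. Since $\mu$ is divisible, $H^2(\langle g\rangle,\mu)=0$, and we have an exact sequence
\[
H^2(C,\mu)\to H^2(D,\mu)\to H^1(C,\Hom(\langle g\rangle,\mu)).
\]
The group $C$ acts trivially on $\Hom(\langle g\rangle,\mu)$ because the pair is tame. The maps $\Zh(1)\to\langle g\rangle$ and $\Zh\to C$ are surjective, so the last term injects into the target of \eqref{eq:edge}. Hence $\alpha|_D$ comes from $H^2(C,\mu)$.

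This group vanishes, as we may check on Sylow subgroups. A Sylow subgroup of $C$ is either $\ZZ_\ell$, of cohomological dimension $1$, or finite cyclic. In the second case its image in $\overline{D}$ is trivial, so it acts trivially on the divisible group $\mu$ and has zero $H^2$.
\end{proof}

For the other case, we interpret symbols in terms of extensions.

\begin{lemma}\label{lem:lifts}
Suppose that $\overline{h}^2=1$, so that $D$ is finite and $\chi(h)=\pm1$. Let $E$ be the extension of $D$ by $\mu$ classified by $\alpha|_D$, and let $\tilde g,\tilde h\in E$ lift $g,h$. The element
\[
\tilde h\tilde g\tilde h^{-1}\tilde g^{-\chi(h)}\in\mu
\]
does not depend on the lifts. It is trivial if and only if $\langle\alpha;g,h\rangle=0$.
\end{lemma}

\begin{proof}
Independence of the lifts holds because $\tilde g$ centralizes $\mu$ and $\tilde h$ acts on $\mu$ by $\chi(h)$. By \eqref{eq:edge}, the symbol vanishes if and only if $s_{g,h}$ lifts to a continuous homomorphism $T_h\to E$. Such a lift provides $\tilde g,\tilde h$ with $\tilde h\tilde g\tilde h^{-1}=\tilde g^{\chi(h)}$. Conversely, two such elements generate a finite subgroup of $E$, and so define a continuous lift.
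\end{proof}

\begin{proposition}\label{prop:realD}
Suppose that $\overline{D}$ has order $2$ and that the symbols of $\alpha$ vanish on all tame pairs contained in $D$. Then $\alpha|_D$ is inflated from $H^2(\overline{D},\mu)\cong\ZZ/2$.
\end{proposition}

\begin{proof}
Let $m$ be the order of $g$, and $2n$ the order of $D/\langle g\rangle$. The element $h^{2n}\in\langle g\rangle$ is both centralized and inverted by $h$. So $h^{2n}=g^e$, where either $e=0$, or $m$ is even and $e=m/2$. Counting elements gives the presentation
\begin{equation}\label{eq:pres}
D=\langle g,h\mid g^m=1,\ hgh^{-1}=g^{-1},\ h^{2n}=g^e\rangle.
\end{equation}

Let $E$ be as in Lemma~\ref{lem:lifts}. Since $\mu$ is divisible, we can choose $\tilde g$ with $\tilde g^m=1$. Choose any $\tilde h$. By the lemma, $\tilde h\tilde g\tilde h^{-1}=\tilde g^{-1}$. The element
\[
\varepsilon=\tilde h^{2n}\tilde g^{-e}\in\mu
\]
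commutes with $\tilde h$, because $\tilde g^{2e}=1$. Hence $\varepsilon=\pm1$. If $\varepsilon=1$, then the lifts satisfy \eqref{eq:pres}, so $E$ splits. There are three cases.

\begin{enumerate}
\item Suppose $e=m/2$. Multiplying $\tilde g$ by a primitive $m$-th root of unity preserves the first two relations and changes the sign of $\varepsilon$. Thus $\alpha|_D=0$.

\item Suppose $e=0$ and $n$ is even. Then $z=h^n$ lies in $G$ and $z^2=1$, so $(z,h)$ is a second tame pair in $D$. Lemma~\ref{lem:lifts}, applied to it with $\tilde z=\tilde h^n$, gives
\[
1=\tilde h\tilde z\tilde h^{-1}\tilde z=\tilde h^{2n}=\varepsilon.
\]
Again $\alpha|_D=0$.

\item Suppose $e=0$ and $n$ is odd. Now $\varepsilon=\tilde h^{2n}$ is independent of all choices and multiplicative under Baer sum. The nonzero class in $H^2(\overline{D},\mu)$ is the extension in which the lifts of $\overline{h}$ have square $-1$. Its inflation $\beta$ to $D$ has zero symbol at $(g,h)$, and it has $\varepsilon=(-1)^n=-1$. So one of $\alpha|_D$ and $\alpha|_D-\beta$ has $\varepsilon=1$, and is therefore zero.\qedhere
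\end{enumerate}
\end{proof}

We can now answer the first part of Question~\ref{q}.

\begin{theorem}\label{thm:main}
Let $k$ be any field of characteristic zero. For $\alpha\in\Br(X)=H^2(\pi,\mu)$, the following are equivalent.
\begin{enumerate}
\item The class $\alpha$ is unramified.
\item We have $\langle\alpha;g,h\rangle=0$ for every tame pair $(g,h)$.
\item For every closed subgroup $D$ generated by a tame pair, $\alpha|_D$ is inflated from $H^2(\overline{D},\mu)$.
\end{enumerate}
The group $H^2(\overline{D},\mu)$ in (3) is zero unless $\overline{D}$ has order $2$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:realize} gives (1)$\Rightarrow$(2). Lemma~\ref{lem:residue}, applied to the generic point of $X$, gives the converse. Lemma~\ref{lem:nonreal} and Proposition~\ref{prop:realD} give (2)$\Rightarrow$(3). Finally, the composite $T_h\to D\to\overline{D}$ factors through $\Zh$, which gives (3)$\Rightarrow$(2). The last assertion holds because a torsion-free procyclic group has cohomological dimension at most $1$.
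\end{proof}

\section{Real closed fields and the unoriented Bogomolov multiplier}

In this section $k$ is real closed. Thus $\Gamma=\{1,c\}$, the group $\pi$ is finite, and $\chi$ takes values in $\{\pm1\}$.

\subsection{Symbols as periods over surfaces}

Let $\ZZ^\chi$ denote $\ZZ$ with $\pi$ acting through $\chi$. The choice of $\tau$ identifies $\mu$ with $\Hom(\ZZ^\chi,\QQ/\ZZ)$, so
\[
H^2(\pi,\mu)=\Hom(H_2(\pi;\ZZ^\chi),\QQ/\ZZ).
\]
A tame pair is the same as a homomorphism to $\pi$ from the fundamental group $\langle a,b\mid bab^{-1}=a^{\pm1}\rangle$ of the torus or the Klein bottle, under which $\chi$ pulls back to the orientation character. The twisted fundamental class of the surface then gives an element $[g,h]\in H_2(\pi;\ZZ^\chi)$. The surface has a single $2$-cell, attached along the relator. So the value of $\alpha$ on $[g,h]$ is, up to sign, the element of Lemma~\ref{lem:lifts}. Theorem~\ref{thm:main} therefore yields:

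\begin{corollary}\label{cor:twisted}
Let $N\subset H_2(\pi;\ZZ^\chi)$ be generated by the classes $[g,h]$ of tame pairs. Then
\[
\Br_{\nr}(X)\cong\Hom\big(H_2(\pi;\ZZ^\chi)/N,\ \QQ/\ZZ\big).
\]
\end{corollary}

\subsection{Constant groups}

A class $u\in H^2(G;\FF_2)$ corresponds to a central extension $\widetilde{G}$ of $G$ by $\{\pm1\}$, which we call a {\bf double cover}. If $hgh^{-1}=g^{\epsilon}$ with $\epsilon=\pm1$, then the value of $u$ on the corresponding torus or Klein bottle is
\begin{equation}\label{eq:period}
\tilde h\tilde g\tilde h^{-1}\tilde g^{-\epsilon}\in\{\pm1\}.
\end{equation}
Let $B_{\RR}(G)\subset H^2(G;\FF_2)$ be the subgroup on which all these values are trivial. By definition,
\[
B_{\RR}(G)=\Hom(B_0(G;\FF_2),\FF_2).
\]

\begin{remark}\label{rem:rp2}
If $g^2=1$, then the value of $u$ on the map $\RR P^2\to BG$ defined by $g$ is $\tilde g^2$. This is also its value on the Klein bottle defined by $(g,1)$. So projective planes already vanish in $B_0(G;\FF_2)$.
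\end{remark}

\begin{theorem}\label{thm:real}
For every faithful $k$-representation $W$ of a finite group $G$,
\[
\Br_{\nr}(k(W)^G)\cong\Br(k)\oplus B_{\RR}(G).
\]
\end{theorem}

\begin{proof}
Embed $G$ in $\SL_n(k)$ and let $X=\SL_n/G$. By the no-name lemma \cite{CTS}, the fields $k(X)$ and $k(W)^G$ are stably isomorphic, so we may compute $\Br_{\nr}(X)$. Here $\pi=G\times\Gamma$.

We have $H^0(\Gamma,\mu)=\{\pm1\}$ and $H^1(\Gamma,\mu)=\mu/\mu^2=0$. The Hochschild--Serre spectral sequence for the normal subgroup $\Gamma$ therefore gives
\[
H^2(\pi,\mu)=H^2(\Gamma,\mu)\oplus H^2(G,\{\pm1\}).
\]
The first summand is $\Br(k)$, which is unramified. A double cover $\widetilde{G}$ in the second summand corresponds to the extension $(\widetilde{G}\times^{\{\pm1\}}\mu)\rtimes\Gamma$ of $\pi$, where $c$ centralizes $\widetilde{G}$ and inverts $\mu$.

The tame pairs are the pairs $(g,h)$ with $hgh^{-1}=g$ and the pairs $(g,hc)$ with $hgh^{-1}=g^{-1}$, where $g,h\in G$. In both cases the element of Lemma~\ref{lem:lifts} is \eqref{eq:period}. We conclude by Theorem~\ref{thm:main}.
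\end{proof}

Recall that an element of $G$ is {\bf real} if it is conjugate to its inverse. Let $R\subset G^{\ab}[2]$ be generated by the images of the real elements.

\begin{corollary}\label{cor:alg}
Extension of scalars to $\overline{k}$ fits into an exact sequence
\[
0\to\Hom(G^{\ab}[2]/R,\FF_2)\to B_{\RR}(G)\to B_0(G).
\]
\end{corollary}

\begin{proof}
The kernel of $H^2(G,\{\pm1\})\to H^2(G,\mu)$ is $\Hom(G,\mu)/2\cong\Hom(G^{\ab}[2],\FF_2)$. A character $\psi$ gives the double cover $\{(g,\zeta)\in G\times\mu:\zeta^2=\psi(g)\}$. For this cover, \eqref{eq:period} is $1$ when $\epsilon=1$ and is $\psi(g)$ when $\epsilon=-1$.
\end{proof}

In particular, $B_0(G;\FF_2)=0$ for every nonabelian finite simple group, since $B_0(G)=0$ for these groups \cite{Kun}. The alternating groups were treated in \cite{COS}.

\subsection{Groups defined by quadratic maps}\label{sec:examples}

Let $V$ and $A$ be finite $\FF_2$-vector spaces, and let $q:V\to A$ be a quadratic map whose values span $A$. Write $b_q(v,w)=q(v+w)+q(v)+q(w)$. Let $G_q$ be the central extension of $V$ by $A$ with squaring map $q$; its commutator map is $b_q$. We identify $H^2(V;\FF_2)$ with the space $\Quad(V)$ of quadratic forms. The kernel of inflation to $G_q$ is then $A^*$, embedded by $\lambda\mapsto\lambda\circ q$.

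\begin{proposition}\label{prop:quad}
We have $B_{\RR}(G_q)\cong Q/A^*$, where $Q$ is the space of $f\in\Quad(V)$ such that, for all $v,w\in V$,
\begin{enumerate}
\item if $b_q(v,w)=0$ then $b_f(v,w)=0$;
\item if $q(v)=q(w)$ then $f(v)=f(w)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\widetilde{G}$ be a double cover in $B_{\RR}(G_q)$, and let $a\in A$. The tori $(a,h)$ show that $\tilde a$ is central, and the Klein bottle $(a,1)$ shows that $\tilde a^2=1$. So the preimage of $A$ is $A'\times\{\pm1\}$ for a central subgroup $A'$, and $\widetilde{G}$ is pulled back from the double cover $\widetilde{G}/A'$ of $V$.

It remains to test the class inflated from $f\in\Quad(V)$. Let $g,h$ have images $v,w$. They commute if and only if $b_q(v,w)=0$, and then \eqref{eq:period} is $(-1)^{b_f(v,w)}$. Moreover,
\[
hgh^{-1}g=b_q(v,w)+q(v)=q(v+w)+q(w)\quad\text{in }A.
\]
When this vanishes, \eqref{eq:period} for $\epsilon=-1$ is $(-1)^{f(v+w)+f(w)}$. This gives (1) and (2).
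\end{proof}

\begin{example}
Let $V=\FF_2^2$ and $q=x^2+xy+y^2$, so that $G_q$ is the quaternion group. Every $f$ satisfies (1), but only $0$ and $q$ satisfy (2). So the Klein bottles cut the group $\Quad(V)/A^*\cong(\ZZ/2)^2$ down to zero. In particular, the upper bound of \cite[Corollaire 2.14]{CT} need not be attained.
\end{example}

\begin{example}\label{ex:suzuki}
Let $n\geq3$ be odd, let $V=A=\FF_{2^n}$, and let $q(v)=v^3$. Write $P_n=G_q$; the group $P_3$ is the Sylow $2$-subgroup of $\mathrm{Sz}(8)$. The map $q$ is bijective, and $b_q(v,w)=vw(v+w)$ vanishes only when $v,w$ are linearly dependent over $\FF_2$. Hence $Q=\Quad(V)$ and
\[
B_{\RR}(P_n)\cong(\ZZ/2)^{n(n-1)/2}.
\]
The values $b_q(v,tv)=v^3(t+t^2)$ fill $A$, so $P_n^{\ab}=V$. No element outside $A$ is real. By Corollary~\ref{cor:alg}, the algebraic part has rank $n$, so there are transcendental classes as soon as $n\geq5$.
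\end{example}

For $n=3$, the failure of stable rationality disappears over $\CC$.

\begin{proposition}
The invariant fields of $P_3$ are stably rational over $\CC$, but not over $\RR$.
\end{proposition}

\begin{proof}
The real statement follows from Example~\ref{ex:suzuki} and Theorem~\ref{thm:real}. For the complex statement, the no-name lemma allows us to choose the faithful representation.

Let $e_j$, $j\in\ZZ/3$, be a basis of $V^*$. The map $\lambda\mapsto\lambda\circ b_q$ from $A^*$ to $\Lambda^2V^*$ is injective, hence bijective. So there is a basis $\lambda_j$ of $A^*$ with $\lambda_j\circ b_q=e_{j+1}\wedge e_{j+2}$. This form has rank $2$, so $P_3$ has a two-dimensional irreducible representation $W_j$ on which $A$ acts by $(-1)^{\lambda_j}$. The sum $W=\bigoplus_jW_j$ is faithful, and $V$ acts faithfully on $\prod_j\PP(W_j)$. Generically, $W/P_3$ is a torsor under the split torus $\mathbb{G}_m^3/A$ over $(\prod_j\PP(W_j))/V$. It thus suffices to show that the latter is rational.

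The group $V$ acts on $\PP(W_j)$ through its Klein four quotient given by $(e_{j+1},e_{j+2})$. Such an action is unique up to isomorphism. We may therefore write
\[
\CC(\PP(W_j))=\CC\big(\sqrt{t_j},\sqrt{1-t_j}\big),
\]
where the two square roots transform by $e_{j+1}$ and $e_{j+2}$. By Kummer theory, the $V$-invariant field is generated by the $t_j$ and the elements $s_j=\sqrt{1-t_j}/\sqrt{t_{j+1}}$. The equations $t_j+s_j^2t_{j+1}=1$ are linear in the $t_j$, with determinant $1+(s_0s_1s_2)^2\neq0$. So the invariant field is $\CC(s_0,s_1,s_2)$.
\end{proof}

In the other direction, the Klein bottles can obstruct every descent of a complex unramified class.

\begin{proposition}
There is a group $G$ of order $2^{11}$ such that $B_{\RR}(G)=0$ and $B_0(G)$ has an element of order $2$.
\end{proposition}

\begin{proof}
Let $V$ have basis $v_1,\dots,v_4$. Let $A^*\subset\Quad(V)$ be the $7$-dimensional subspace defined by
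\begin{equation}\label{eq:three}
f(v_1+v_3)=f(v_3),\qquad f(v_2+v_4)=f(v_4),\qquad f(v_1+v_2)=f(0).
\end{equation}
Let $q:V\to A$ be the evaluation map, and let $G=G_q$. The map $q$ itself satisfies \eqref{eq:three}. Condition (2) of Proposition~\ref{prop:quad} therefore forces $Q=A^*$, and $B_{\RR}(G)=0$.

The equations \eqref{eq:three} read
\[
f(v_1)=b_f(v_1,v_3),\qquad f(v_2)=b_f(v_2,v_4),\qquad f(v_1)+f(v_2)=b_f(v_1,v_2).
\]
So the kernel of $b_q:\Lambda^2V\to A$ is spanned by $\theta=v_1\wedge v_2+v_1\wedge v_3+v_2\wedge v_4$. The Pfaffian of $\theta$ is $1$, so $\theta$ is not decomposable. Hence commuting elements of $G$ have linearly dependent images in $V$, and every $f\in\Quad(V)$ defines a class in $B_0(G)$ killed by $2$.

Choose $f$ with $b_f(\theta)=1$. The product of three commutators corresponding to $\theta$ is trivial in $G$, but it equals $-1$ in the double cover. So the induced central extension of $G$ by $\mu$ does not split.
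\end{proof}

\section{Application: Galois coverings of real algebraic surfaces}

We now take $k=\RR$.

\begin{definition}
An \'etale $G$-torsor $U\to Z$ over a smooth real variety is {\bf totally real} if $Z(\RR)$ is compact and $U(\RR)\to Z(\RR)$ is surjective. A principal $G$-bundle over a closed manifold is {\bf algebraic} if, after a diffeomorphism of the base, it is isomorphic to $U(\RR)\to Z(\RR)$ for a totally real torsor.
\end{definition}

\subsection{Reciprocity on the real locus}

The obstruction comes from comparing the \'etale cohomology of a real surface with the cohomology of its real locus.

\begin{proposition}\label{prop:recip}
Let $U\to Z$ be a totally real $G$-torsor over a surface, and let $\Sigma=Z(\RR)$. Then every $u\in B_{\RR}(G)$ vanishes on the class of $\Sigma\to BG$.
\end{proposition}

\begin{proof}
Let $Z^c$ be a smooth projective compactification of $Z$. The set $\Sigma$ is compact and dense in $Z^c(\RR)$, so $Z^c(\RR)=\Sigma$.

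The torsor defines a class $u_U\in H^2_{\et}(Z,\mu_2)$. By Lemma~\ref{lem:residue} and purity, its image in $\Br(Z)[2]$ extends to $\Br(Z^c)[2]$. Since $\Pic(Z^c)\to\Pic(Z)$ is surjective, the Kummer sequence shows that $u_U$ extends to a class
\[
u^c\in H^2_{\et}(Z^c,\mu_2)\cong H^2_{\Gamma}(Z^c(\CC);\FF_2).
\]
The isomorphism with Borel equivariant cohomology is Cox's comparison theorem \cite{Cox}; see also \cite[Chapter 15]{Sch}.

Let $i:\Sigma\to Z^c(\CC)$ be the inclusion, and write $H^*_\Gamma(\Sigma;\FF_2)=H^*(\Sigma;\FF_2)[\omega]$ with $\omega$ in degree $1$. Each fiber of $U(\CC)$ over $\Sigma$ contains a real point, and hence consists of real points. So $\Gamma$ acts trivially on the restricted covering. It follows that $i^*u^c$ is the class $u_\Sigma\in H^2(\Sigma;\FF_2)$ pulled back from $BG$, with no terms involving $\omega$.

The normal bundle of $\Sigma$ is $T\Sigma$ twisted by the sign character. Its equivariant Euler class is $e=\omega^2+w_1\omega+w_2$. After inverting $\omega$, the class $e$ becomes a unit and $i^*$ becomes an isomorphism, by the Borel localization theorem \cite[Chapter 3]{AP}. Since $i^*i_*$ is multiplication by $e$, we obtain $u^c=i_*(u_\Sigma/e)$. Pushing forward to a point gives
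\[
\int_{Z^c(\CC)}u^c=\int_\Sigma\frac{u_\Sigma}{e}=\omega^{-2}\,\langle u_\Sigma,[\Sigma]\rangle\quad\text{in }\FF_2[\omega^{\pm1}].
\]
The left side lies in $H^*_\Gamma(\mathrm{pt};\FF_2)=\FF_2[\omega]$. Hence $\langle u_\Sigma,[\Sigma]\rangle=0$.
\end{proof}

\subsection{Algebraic models}

For the converse, we first realize tori and Klein bottles.

\begin{lemma}\label{lem:blocks}
Every principal $G$-bundle over the torus or the Klein bottle is algebraic, by means of a torsor over an affine surface.
\end{lemma}

\begin{proof}
The bundle is given by $g,h\in G$ with $hgh^{-1}=g^\epsilon$. Let $N$ be an even multiple of $|G|$, and let $\zeta=e^{2\pi i/N}$. Let $\mathbb{S}$ be the real affine circle $x^2+y^2=1$. The coordinate $z=x+iy$ identifies $\mathbb{S}(\CC)$ with $\CC^\times$, and complex conjugation with $c(z)=1/\overline{z}$. The group
\[
D=\langle a,b\mid a^N=b^N=1,\ bab^{-1}=a^\epsilon\rangle
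\]
acts on $\mathbb{S}^2$ over $\RR$ by
\[
a(z_1,z_2)=(\zeta z_1,z_2),\qquad b(z_1,z_2)=(z_1^\epsilon,\zeta z_2).
\]
This action is free on complex points.

Suppose that $c(z_1,z_2)=a^rb^s(z_1,z_2)$. The second coordinate gives $\zeta^s=|z_2|^{-2}$, so $b^s=1$. The first coordinate then gives $a^r=1$. Thus $\mathbb{S}^2\to\mathbb{S}^2/D$ is totally real. Its real locus is the covering of the torus or Klein bottle with monodromy $(a,b)$. Extending the structure group along $a\mapsto g$, $b\mapsto h$ gives the required torsor.
\end{proof}

We will use the following form of the Nash--Tognoli theorem, due to Akbulut--King and Benedetti--Tognoli.

\begin{theorem}[{\cite[Theorem 2.8.4]{AK}}]\label{thm:AK}
Let $f:M\to B$ be a smooth map from a closed manifold to a nonsingular real algebraic set. Suppose that $f$ is bordant to a regular map from a compact nonsingular real algebraic set. Then there are a nonsingular real algebraic set $M'$, a diffeomorphism $M\to M'$, and a regular map $M'\to B$ whose composite is homotopic to $f$.
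\end{theorem}

\begin{theorem}\label{thm:covers}
A principal $G$-bundle $S\to\Sigma$ over a closed surface is algebraic if and only if its class vanishes in $B_0(G;\FF_2)$.
\end{theorem}

\begin{proof}
Necessity is Proposition~\ref{prop:recip}. For sufficiency, choose a real representation $W$ whose free locus $W^\circ$ has complement of codimension at least $4$, and let $B=W^\circ/G$. As $B$ is smooth and quasiprojective, $B(\RR)$ is biregularly isomorphic to a nonsingular real algebraic set. The space $W^\circ(\RR)$ is $2$-connected. So the component $B'=W^\circ(\RR)/G$ of $B(\RR)$ satisfies $H_2(B';\FF_2)=H_2(G;\FF_2)$, and our bundle is classified by a smooth map $f:\Sigma\to B'$.

Each torsor $U\to Z$ of Lemma~\ref{lem:blocks} is classified on real points by a regular map to $B(\RR)$. Indeed, choose a continuous equivariant map $U(\RR)\to W^\circ(\RR)$, approximate it by a polynomial map $U\to W$, and average over $G$. The preimage of $W^\circ$ is then an invariant Zariski open set containing $U(\RR)$, and we pass to quotients.

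The unoriented bordism class of a map from a surface to the connected space $B'$ is determined by its mod $2$ homology class and the parity of the Euler characteristic \cite[\S17]{CF}. By hypothesis, $f$ is therefore bordant to a disjoint union of the regular maps just constructed, possibly together with a constant map from $\RR P^2$.

Theorem~\ref{thm:AK} now gives an algebraic model $\Sigma'$ of $\Sigma$ and a regular map $\Sigma'\to B(\RR)$ homotopic to $f$. This map extends to a morphism $Z\to B$ on a smooth real surface with $Z(\RR)=\Sigma'$. The pullback of $W^\circ\to B$ is totally real because $\Sigma'$ maps into $B'$. Its real locus is isomorphic to $S\to\Sigma$.
\end{proof}

\begin{example}
Let $G=P_3$, and let $\Sigma$ be the connected sum of three projective planes, so that
\[
\pi_1(\Sigma)=\langle c_1,c_2,c_3\mid c_1^2c_2^2c_3^2=1\rangle.
\]
Since cubing is bijective on $\FF_8$, we may choose nonzero $v_1,v_2,v_3\in\FF_8$ with $v_1^3+v_2^3+v_3^3=0$. Sending $c_j$ to a lift of $v_j$ defines a $G$-bundle on $\Sigma$.

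We have $v_1+v_2+v_3\neq0$, since otherwise the sum of the cubes would be $v_1v_2v_3\neq0$. Choose an $\FF_2$-linear form $f$ with $f(v_1+v_2+v_3)=1$, and regard it as a quadratic form. It defines a class in $B_{\RR}(G)$ by Example~\ref{ex:suzuki}, and its value on $\Sigma$ is $\sum_jf(v_j)=1$. So this covering of degree $64$ is not algebraic.
\end{example}

\end{document}
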